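\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\SCP}{\mathrm{SCP}}
\newcommand{\Fin}{\mathrm{Fin}^\ast}
\newcommand{\eqP}{\equiv_{\mathrm P}}

\title{Joins and the simple cover property in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

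\maketitle

\begin{abstract}
We give a short proof of Fronteau's theorem that a complete continuous theory is preserved under reduced products exactly when it has the simple cover property. We show that this property amounts to the existence of approximate joins, which can be computed coordinatewise, and we replace the approximate elimination of quantifiers by the evaluation of a single formula. The characterisations of stability and of bipreserved formulas follow quickly.
\end{abstract}

\section*{Introduction}

A reduced product is formed like an ultraproduct, except that the filter need not be maximal. The price is that \L o\'s's Theorem survives only for some formulas. In classical logic, Palyutin \cite{Pal} singled out a fragment for which it does survive, the \emph{h-formulas}. He also found an axiom scheme, now called the \emph{simple cover property}, modulo which every formula is a Boolean combination of h-formulas. His results, which were revisited by Palmgren \cite{Palm}, lead to a description of the complete theories preserved under reduced products; see De Bondt, Farah and Vignati \cite[Corollary 2.6]{DFV}.

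Reduced products of metric structures are due to Lopes \cite{Lop}, and the sentences they preserve were characterised by Goldbring and Keisler \cite{GK}. Fronteau \cite{Fro} found the continuous counterpart of h-formulas, called \emph{Palyutin formulas}, and that of the simple cover property, a theory denoted by $\SCP$. The main result of \cite{Fro} on this theory is the following.

\begin{theorem*}[Fronteau]
For a complete continuous theory $T$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item every model of $T$ satisfies $\SCP$;
\item every reduced product of models of $T$ is a model of $T$;
\item every reduced product of models of $T$ by the Fr\'echet filter on $\omega$ is a model of $T$.
\end{enumerate}
\end{theorem*}

The proof in \cite{Fro}, which is the only one we know in the metric setting, has two technical parts. The first shows that $\SCP$ passes to reduced products and holds in Fr\'echet products. It records which clauses of an axiom can be met at which coordinates, and argues by contradiction that certain sets of coordinates lie outside the filter. The second is an approximate elimination of quantifiers. It uses the Stone--Weierstrass Theorem, a disjunctive normal form, a subdivision of the range of a formula, and a lemma gluing together the formulas obtained at the different levels. We keep the general plan, which goes back to Palyutin, and replace both parts.

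For the first, we observe that $\SCP$ is a closure property: given finitely many points $b^1,\dots,b^n$, there is a point $c$ with
\[
\phi(c)\approx\max\bigl(\phi(b^1),\dots,\phi(b^n)\bigr)
\]
for any finitely many Palyutin formulas $\phi$ with parameters. This property passes to reduced products simply because $\limsup$ commutes with $\max$. For the second, we show that in models of $\SCP$ the values of Palyutin formulas determine those of all formulas. Since we compare two given tuples, we may shift the relevant formulas so that they vanish. There is then only one level to consider, and one explicit Palyutin formula deals with it.

Our closure property is the analogue, with maxima in place of averages, of the \emph{convex realization property} of Ben Yaacov, Ibarluc\'ia and Tsankov \cite{BIT}. They prove that their property holds in atomless direct integrals, and that in its presence affine types determine continuous types. We use none of their results, but the parallel is close.

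Section~\ref{sec:classical} explains the two ideas in classical logic and is not needed afterwards. Sections~\ref{sec:products} and~\ref{sec:scp} contain the whole proof of the theorem. Beyond basic definitions, it relies only on the Compactness Theorem for continuous logic \cite{BBHU}. In Section~\ref{sec:consequences} we deduce the two other results announced for metric structures in the introduction of \cite{Fro}, on stability and on bipreserved formulas. The latter no longer requires the Keisler--Shelah Theorem.

\section*{Notations}

Outside Section~\ref{sec:classical}, we work in continuous logic over an arbitrary metric signature. Structures are nonempty, formulas are bounded and real-valued, and connectives are continuous maps $\mathbb R^n\to\mathbb R$. The letters $x,y$ stand for finite tuples of variables unless stated otherwise, and $M^x$ is the set of $x$-tuples of $M$. Filters are proper, and $\Fin$ is the filter of cofinite subsets of $\omega$. A set is \emph{$F$-positive} if it meets every member of the filter $F$.

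\tableofcontents

\section{The classical case}
\label{sec:classical}

The h-formulas are generated from the atomic ones by $\wedge$, $\exists$, $\forall$ and the operation
\[
h(\phi,\psi)=\exists x\,\phi\wedge\forall x\,(\phi\to\psi).
\]
A structure has the simple cover property if, whenever $\phi,\psi_1,\dots,\psi_n$ are h-formulas with parameters and each $\phi\wedge\neg\psi_j$ has a solution, the formula $\phi\wedge\bigwedge_j\neg\psi_j$ has one too.

This is equivalent to the following statement: for every finite set $\Phi$ of h-formulas with parameters and every finite nonempty set $B$ of tuples, some tuple satisfies exactly those members of $\Phi$ that hold throughout $B$. In one direction, let $\phi$ be the conjunction of those members and let the $\psi_j$ be the others. In the other direction, let $B$ consist of one solution of each $\phi\wedge\neg\psi_j$. If truth is given the value $0$ and falsity the value $1$, then ``holds throughout $B$'' is a maximum over $B$. This is our first ingredient.

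The second is the equivalence on which the classical elimination of quantifiers rests:
\[
\exists x\,(\phi\wedge\neg\psi)\iff \exists x\,\phi\ \wedge\ \neg h(\phi,\psi).
\]
It shows that two tuples of parameters which agree on h-formulas also agree on the left-hand side. We shall carry over to metric structures only this consequence, which is much easier than expressing the left-hand side by a formula.

\section{Reduced products and Palyutin formulas}
\label{sec:products}

Given a filter $F$ on $I$ and a bounded family of reals $(u_i)_{i\in I}$, put
\[
\limsup_{i\to F}u_i=\inf_{J\in F}\sup_{i\in J}u_i,\qquad \liminf_{i\to F}u_i=-\limsup_{i\to F}(-u_i).
\]
The operator $\limsup$ commutes with $\max$ and with nondecreasing unary connectives, while nonincreasing ones turn it into $\liminf$. If $\limsup_{i\to F} u_i>r$ then $\{i:u_i>r\}$ is $F$-positive, and if that set is $F$-positive then $\limsup_{i\to F} u_i\geq r$. As a positive set intersected with a member of $F$ is still positive, we have
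\begin{equation}\label{eq:min}
\min\Bigl(\liminf_{i\to F}u_i,\ \limsup_{i\to F}v_i\Bigr)\leq\limsup_{i\to F}\min(u_i,v_i).
\end{equation}

The \emph{reduced product} $M_F$ of structures $(M_i)_{i\in I}$ is obtained from $\prod_iM_i$ as follows \cite{Lop}. Function symbols act coordinatewise, the metric and the predicates are interpreted by $\limsup_{i\to F}$, and points at distance zero are identified. We write $a_F$ for the class of $a=(a_i)_i$, and $M^F$ for the reduced product when all the factors equal $M$. The filter $\{I\}$ gives the cartesian product.

\begin{definition}[\cite{Fro}]\label{def:pal}
\emph{Palyutin formulas} are generated from atomic formulas by nondecreasing unary connectives, $\max$, the quantifiers $\inf$ and $\sup$, and the \emph{h-operation}
\[
(\phi,\psi)\longmapsto\max\Bigl(\inf_x\phi,\ \sup_x\min(D\phi,\Delta,\psi)\Bigr),
\]
where $x$ is a variable, $D$ is a nonincreasing unary connective and $D\Delta=\Delta$. For finite tuples $a$ in $M$ and $b$ in $N$, we write $(M,a)\eqP(N,b)$ if $\phi^M(a)=\phi^N(b)$ for every Palyutin formula $\phi$.
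\end{definition}

Note that subtracting a constant from a Palyutin formula gives a Palyutin formula. The next result is from \cite{Fro}. We include a condensed form of its proof to keep the paper self-contained.

\begin{lemma}\label{lem:los}
Every Palyutin formula $\theta$ is \emph{bipreserved}: in every reduced product, and for every tuple $a$,
\[
\theta^{M_F}(a_F)=\limsup_{i\to F}\theta^{M_i}(a_i).
\]
\end{lemma}

\begin{proof}
We argue by induction and leave the parameters $a$ implicit. Atomic formulas, nondecreasing connectives and $\max$ are immediate. For a quantifier, one inequality holds by monotonicity of $\limsup$, and the other by choosing an $\epsilon$-optimal witness in each coordinate.

Let $\theta=\max(\inf_x\phi,\sup_x\chi)$ with $\chi=\min(D\phi,\Delta,\psi)$, where $\phi$ and $\psi$, and hence $\inf_x\phi$, are bipreserved. We have $D\phi^{M_F}(b_F)=\liminf_{i\to F}D\phi^{M_i}(b_i)$ for every $b$. So \eqref{eq:min} gives $\chi^{M_F}(b_F)\leq\limsup_{i\to F}\chi^{M_i}(b_i)$, and therefore $\theta^{M_F}\leq\limsup_{i\to F}\theta^{M_i}$.

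Suppose that $\theta^{M_F}<r<\limsup_{i\to F}\theta^{M_i}$. Then $J=\{i:\inf_x\phi^{M_i}<r\}$ belongs to $F$, and $X=\{i\in J:\theta^{M_i}>r\}$ is $F$-positive. For $i\in X$, choose $b_i$ with $\chi^{M_i}(b_i)>r$; this shows in particular that $\Delta>r$. For $i\in J\setminus X$, choose $b_i$ with $\phi^{M_i}(b_i)<r$, so that $D\phi^{M_i}(b_i)\geq D\Delta=\Delta>r$. The remaining $b_i$ are arbitrary. Now $D\phi^{M_i}(b_i)>r$ on $J$ and $\psi^{M_i}(b_i)>r$ on $X$. Hence $\chi^{M_F}(b_F)\geq r$, which contradicts $\theta^{M_F}<r$.
\end{proof}

\section{The simple cover property}
\label{sec:scp}

\begin{definition}[\cite{Fro}]
The theory $\SCP$ states that, for all values of the parameters $y$,
\[
\inf_x\max(\phi,D_1\psi_1,\dots,D_n\psi_n)\leq\max_{j\leq n}\,\inf_x\max(\phi,D_j\psi_j),
\]
where $\phi(x,y)$ and the $\psi_j(x,y)$ are Palyutin formulas and the $D_j$ are nonincreasing unary connectives.\footnote{Section 3 of \cite{Fro} prints ``nondecreasing'' here. We follow the introduction of that paper, whose reading is also the one used in its proofs. One may let $x$ range over finite tuples or only over single variables: the arguments below work under either convention.}
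\end{definition}

Since $-D_j\psi_j$ is itself a Palyutin formula, it is enough to take $D_jt=-t$. The instance that matters is the following. If $\phi_1,\dots,\phi_n$ are Palyutin formulas and $\phi=\max_j\phi_j$, then $\max(\phi,-\phi_1,\dots,-\phi_n)=\max_j|\phi_j|$, so that $\SCP$ implies
\begin{equation}\label{eq:star}
\inf_x\,\max_{j\leq n}|\phi_j|\ \leq\ \max_{j\leq n}\,\inf_x\max(\phi,-\phi_j).
\end{equation}

\begin{definition}
Let $\Phi$ be a finite set of Palyutin formulas $\phi(x)$ with parameters in $M$, and let $B\subseteq M^x$ be finite and nonempty. A tuple $c\in M^x$ is an \emph{$\epsilon$-join} of $B$ for $\Phi$ if
\[
\Bigl|\phi(c)-\max_{b\in B}\phi(b)\Bigr|\leq\epsilon\qquad\text{for all }\phi\in\Phi.
\]
We say that $M$ \emph{has approximate joins} if such a tuple exists for all $\Phi$, $B$ and $\epsilon>0$.
\end{definition}

\begin{lemma}\label{lem:join}
A structure satisfies $\SCP$ if and only if it has approximate joins.
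\end{lemma}

\begin{proof}
Assume $\SCP$ and let $\Phi=\{\phi_1,\dots,\phi_n\}$. After subtracting constants, $\max_{b\in B}\phi_j(b)=0$ for each $j$. A tuple $b\in B$ with $\phi_j(b)=0$ shows that the $j$-th term on the right of \eqref{eq:star} is at most $0$. So the left-hand side vanishes, as required.

Conversely, let $r>\max_j\inf_x\max(\phi,-\psi_j)$, and choose $b^j$ with $\phi(b^j)<r$ and $\psi_j(b^j)>-r$. For small $\epsilon$, an $\epsilon$-join $c$ of $\{b^1,\dots,b^n\}$ for $\{\phi,\psi_1,\dots,\psi_n\}$ satisfies $\phi(c)<r$ and $\psi_j(c)>-r$ for every $j$. Thus $\inf_x\max(\phi,-\psi_1,\dots,-\psi_n)<r$.
\end{proof}

\begin{lemma}\label{lem:prod}
A reduced product $M_F$ satisfies $\SCP$ in each of the following cases:
\begin{enumerate}[(a)]
\item $M_i\models\SCP$ for $F$-many $i$;
\item $F=\Fin$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for an $\epsilon$-join of $B$ for $\Phi$ in $M_F$. Fix representatives of the parameters and of the members of $B$. They give, in each $M_i$, a set $B_i$ and a formula with parameters $\phi_i$ for each $\phi\in\Phi$. By Lemma~\ref{lem:los}, for every $c\in\prod_iM_i^x$,
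\[
\phi(c_F)=\limsup_{i\to F}\phi_i(c_i)\qquad\text{and}\qquad\max_B\phi=\limsup_{i\to F}\,\max_{B_i}\phi_i.
\]

In case (a), let $c_i$ be an $\epsilon$-join of $B_i$ for $\{\phi_i:\phi\in\Phi\}$ whenever $M_i\models\SCP$. Then $c_F$ is an $\epsilon$-join of $B$.

In case (b), choose for each $\phi\in\Phi$ an infinite set $X_\phi\subseteq\omega$ along which $\max_{B_i}\phi_i$ converges to $\max_B\phi$. Shrink these finitely many sets to pairwise disjoint infinite sets. Pick $c_i\in B_i$ for every $i$, so that $c_i$ maximises $\phi_i$ on $B_i$ when $i\in X_\phi$. Then $\phi(c_F)=\max_B\phi$ for all $\phi\in\Phi$.
\end{proof}

It remains to see that, under $\SCP$, Palyutin formulas control all the others.

\begin{proposition}\label{prop:types}
If $M,N\models\SCP$ and $(M,a)\eqP(N,b)$, then $(M,a)\equiv(N,b)$.
\end{proposition}

\begin{proof}
We claim that for each $c\in M$ there are $N'\succeq N$ and $d\in N'$ with $(M,c,a)\eqP(N',d,b)$. By compactness, and after subtracting constants, it suffices to show that if Palyutin formulas $\phi_1(x,y),\dots,\phi_n(x,y)$ vanish at $(c,a)$, then $\inf_x\max_j|\phi_j(x,b)|=0$ in $N$. Put $\phi=\max_j\phi_j$, fix $j$ and $\epsilon>0$, and consider
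\[
\theta(y)=\max\Bigl(\inf_x\,(\phi-2\epsilon),\ \sup_x\min(-\phi,-\epsilon,\phi_j)\Bigr).
\]
This is the h-operation applied to $\phi-2\epsilon$ and $\phi_j$, with $Dt=-t-2\epsilon$ and $\Delta=-\epsilon$. Taking $x=c$ shows that $\inf_x\phi(x,a)\leq0$ and $\theta(a)\geq-\epsilon$. As $\inf_x\phi$ and $\theta$ are Palyutin formulas, both inequalities also hold at $b$. So the first term of $\theta(b)$ is at most $-2\epsilon$, and the second must be at least $-\epsilon$. In particular,
\[
\inf_x\max\bigl(\phi(x,b),-\phi_j(x,b)\bigr)\leq\epsilon.
\]
Since $j$ and $\epsilon$ are arbitrary, \eqref{eq:star} proves the claim.

We now show that $\chi^M(a)=\chi^N(b)$ by induction on the formula $\chi$, simultaneously for all $(M,a)$ and $(N,b)$ as in the statement. Atomic formulas are Palyutin formulas, and connectives are immediate. For a quantifier, let $c\in M$ and take $N'$ and $d$ from the claim. Then $N'\models\SCP$, so the induction hypothesis gives
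\[
\inf_x\chi^N(x,b)=\inf_x\chi^{N'}(x,b)\leq\chi^{N'}(d,b)=\chi^M(c,a).
\]
Take the infimum over $c$, then exchange the roles of $M$ and $N$. The quantifier $\sup$ is treated in the same way.
\end{proof}

\begin{theorem}\label{thm:main}
For a complete theory $T$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $T\models\SCP$;
\item $M_F\models T$ whenever $F$ is a filter and $M_i\models T$ for $F$-many $i$;
\item $M_{\Fin}\models T$ whenever $M_i\models T$ for all $i<\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $N\models T$. Assume (i), and let $M_i\models T$ for $F$-many $i$. Each Palyutin sentence takes the same value in these $M_i$ as in $N$, so $M_F\eqP N$ by Lemma~\ref{lem:los}. Moreover $M_F\models\SCP$ by Lemma~\ref{lem:prod}(a). Proposition~\ref{prop:types} gives $M_F\equiv N$, whence (ii).

Clearly (ii) implies (iii). Under (iii), $N^{\Fin}$ is a model of $T$, and it satisfies $\SCP$ by Lemma~\ref{lem:prod}(b). As $T$ is complete, (i) follows.
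\end{proof}

Joins also give a test for $\SCP$ in which neither Palyutin formulas nor infinite products appear.

\begin{corollary}
A structure $M$ satisfies $\SCP$ if and only if the diagonal embedding of $M$ into $M\times M$ is elementary.
\end{corollary}

\begin{proof}
If $M\models\SCP$, apply Lemma~\ref{lem:los}, Lemma~\ref{lem:prod}(a) and Proposition~\ref{prop:types}. Conversely, by Lemma~\ref{lem:los}, the tuple $(b,b')$ of $M\times M$ gives the value $\max(\phi(b),\phi(b'))$ to every Palyutin formula $\phi$ with parameters in $M$. By elementarity, $\{b,b'\}$ has $\epsilon$-joins in $M$ for all $\Phi$ and $\epsilon>0$. Induction on $|B|$ shows that $M$ has approximate joins, and Lemma~\ref{lem:join} applies.
\end{proof}

\section{Stability and preservation theorems}
\label{sec:consequences}

In \cite{Fro}, the two theorems below also depend on the approximate elimination of quantifiers. We check that Proposition~\ref{prop:types} can take its place.

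We use the definitions of \cite{Fro}. A complete theory is \emph{unstable} if there are a formula $\chi$, a real $\epsilon>0$ and tuples $a_i,b_i$ ($i<\omega$) in some model with $|\chi(a_i,b_j)-\chi(a_j,b_i)|\geq\epsilon$ for all $i<j$. It \emph{fails to be NIP} if there are a formula $\chi$, reals $r\neq s$ and tuples $c_k$ ($k<\omega$) and $d_S$ ($S\subseteq\omega$) in some model such that $\chi(c_k,d_S)$ equals $r$ for $k\in S$ and $s$ otherwise.

\begin{theorem}[Fronteau]
For a complete theory $T\models\SCP$, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $T$ is stable;
\item for each nonnegative Palyutin formula $\phi(x,y)$ and all tuples $a,b$ in a model of $T$,
\[
\sup_x|\phi(x,a)-\phi(x,b)|\leq\inf_x\max\bigl(\phi(x,a),\phi(x,b)\bigr);
\]
\item $T$ is NIP.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the condition that, for all Palyutin formulas $\phi$ and all tuples in models of $T$,
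\begin{equation}\label{eq:four}
\phi(u,b)\leq m:=\max\bigl(\phi(u,a),\phi(v,a),\phi(v,b)\bigr).
\end{equation}
It implies (ii), since for $\phi\geq0$ we have $m\leq\phi(u,a)+\max(\phi(v,a),\phi(v,b))$, and $a,b$ can be exchanged. It also follows from (ii) applied to $\max(\phi-m,0)$.

For (i) $\Rightarrow$ (iii), note that if $c_k,d_S$ witness the failure of NIP, then $a_i=c_i$ and $b_j=d_{\{0,\dots,j-1\}}$ witness instability.

For (iii) $\Rightarrow$ \eqref{eq:four}, we use the construction of \cite{Fro,DFV}. Suppose that $\phi(u,b)>m$ in $M\models T$. The cartesian power $M^\omega$ is a model of $T$ by Theorem~\ref{thm:main}. Let $c_k$ be $u$ at coordinate $k$ and $v$ elsewhere, and let $d_S$ be $b$ on $S$ and $a$ elsewhere. By Lemma~\ref{lem:los}, $\max(\phi(c_k,d_S),m)$ equals $\phi(u,b)$ if $k\in S$ and $m$ otherwise. So $T$ is not NIP.

Finally, assume \eqref{eq:four} and suppose that $T$ is unstable. By Ramsey's Theorem and compactness, there are a formula $\chi$ and an indiscernible sequence $(a_i,b_i)_{i<\omega}$ with $\chi(a_0,b_1)\neq\chi(a_1,b_0)$. Let $\phi$ be a Palyutin formula. Applying \eqref{eq:four} to $(u,v,a,b)=(a_2,a_0,b_3,b_1)$ gives $\phi(a_1,b_0)\leq\phi(a_0,b_1)$, and applying it to $(a_1,a_3,b_0,b_2)$ gives the reverse inequality. Thus $(a_0,b_1)$ and $(a_1,b_0)$ agree on Palyutin formulas but not on $\chi$, contrary to Proposition~\ref{prop:types}.
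\end{proof}

\begin{theorem}[Fronteau]
A formula $\chi(y)$ is bipreserved if and only if it is a uniform limit of Palyutin formulas.
\end{theorem}

\begin{proof}
A uniform limit of bipreserved formulas is bipreserved, so one direction follows from Lemma~\ref{lem:los}. For the other, let $\chi$ be bipreserved. View formulas as continuous functions on the compact space $S$ of all complete $y$-types. Given a nonempty $K\subseteq S$, realise each of its members in some structure, form the cartesian product of these pointed structures, and take its $\Fin$-power. By Lemma~\ref{lem:prod}(b) we get a tuple $a_K$ in a model of $\SCP$, at which every bipreserved formula $\psi$ takes the value $\sup_K\psi$.

Let $p\in S$ and $r<\chi(p)$. We claim that there is a Palyutin formula $\phi\leq\chi$ with $\phi(p)=r$. Put $K=\{q\in S:\chi(q)\leq r\}$. If $K$ is empty, the constant $r$ will do. Otherwise $\chi$ distinguishes $a_K$ from $a_{K\cup\{p\}}$. By Proposition~\ref{prop:types}, so does some Palyutin formula $\psi$, which means that $\psi(p)>\sup_K\psi$. Choose a nondecreasing connective $C$ equal to $\min_S\chi$ on $(-\infty,\sup_K\psi]$ and to $r$ on $[\psi(p),\infty)$. Then $\phi=C\psi$ equals $\min_S\chi$ on $K$, and $\phi\leq r<\chi$ outside $K$. This proves the claim.

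Given $\epsilon>0$, the open sets $\{\phi>\chi-\epsilon\}$ therefore cover $S$, as $\phi$ ranges over the Palyutin formulas below $\chi$. The maximum of the formulas in a finite subcover is a Palyutin formula within $\epsilon$ of $\chi$.
\end{proof}

\end{document}
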